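\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Var{\operatorname{Var}}
\newcommand\vol{\operatorname{vol}}
\newcommand\dist{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\title{On the number of zeros of a sum of logistic functions with real slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent MSC: 30C15, 14P15, 68T07

\begin{abstract}
We prove that a nonzero linear combination of a constant and $k$ logistic functions, with positive real slopes $a_1,\dots,a_k$ and arbitrary biases, has at most $C\sum_{i,j}a_i/a_j$ real zeros. For slopes of comparable size this replaces the bound $2^k-1$ by $O(k^2)$. As a consequence, we bound the volume of a tube around the decision boundary of a shallow logistic network with real weights of comparable norms, polynomially in the width and the dimension.
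\end{abstract}

\section{Introduction}

Consider a function
\begin{equation}\label{f}
f(z)=c_0+\sum_{j=1}^k\frac{c_j}{1+e^{a_j(z-\zeta_j)}},\qquad a_j>0,\quad c_j,\zeta_j\in\C,
\end{equation}
which is not identically zero. For real $c_j,\zeta_j$, this is the output, along a line of inputs, of a neural network with one hidden layer of $k$ logistic (equivalently, $\tanh$) neurons. We call the numbers $a_j$ its slopes. The problem studied here is \emph{whether the number of real zeros of $f$ grows polynomially with the width $k$, when the slopes are real numbers and need not be commensurable}.

Clearing the denominators gives an exponential sum with up to $2^k$ terms, and Descartes' rule then allows $2^k-1$ zeros. Khovanskii's theory \cite{kh}, used for networks in \cite{km,bs,gh}, gives bounds of the form $2^{O(k^2)}$. Bianchini and Scarselli \cite{bs} obtained polynomial bounds for shallow networks with the $\arctan$ activation, but only exponential ones for $\tanh$.

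If the slopes are integers not exceeding $M$, then $f$ is rational in $e^z$ and has at most $kM$ real zeros. The closest earlier work is that of Lezeau and Lotz \cite{ll}, who use such a reduction in several variables. They bound the tubes around decision boundaries polynomially in the width, for rational weights with a common denominator and bounded numerators. The reduction is not available for irrational weights. To our knowledge, no subexponential bound for the zeros of (\ref{f}) was known even for slopes in $[1,2]$.

The same obstacle appears in Koiran's real $\tau$-conjecture \cite{ko}, on the real roots of sums of products of sparse polynomials. The Wronskian bounds of \cite{kpt} are exponential in the number of factors, already for two products of binomials. The logarithmic derivative of a quotient of two such products has the form (\ref{f}).

\emph{We show that $f$ has at most $CK$ real zeros, where $C$ is an absolute constant and}
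\begin{equation}\label{K}
K=\sum_{i,j=1}^k\frac{a_i}{a_j}\le k^2\,\frac{\max a_j}{\min a_j},
\end{equation}
see Theorem \ref{main}. Nothing is assumed about the coefficients, the biases or the arithmetic of the slopes. The answer to the problem is therefore positive whenever the ratio of the extreme slopes is polynomial in $k$. We do not remove the dependence on this ratio, and for exponentially spread slopes the problem remains open. Theorem \ref{tube} gives the corresponding bound for tubes.

One ingredient of the method, the removal of a summand by its variation, comes from Gavrilov's proof of the finite cyclicity of two-saddle cycles \cite{ga}, which extends an idea of Petrov \cite{pe}. There one counts the zeros of a difference of two transcendental maps by the argument principle, in a complex domain whose border is made of curves where one of the maps is real. That map disappears from the imaginary part on the border, and what remains is expressed by monodromy. In (\ref{f}), each summand disappears in the same way under its own variation operator. Products of such operators with incommensurable periods were used for pseudo-Abelian integrals in \cite{bm,no}. A direct iteration doubles the number of poles at every step. We therefore use the variations to control the growth of $f$, and apply the argument principle after the poles have been removed by a truncation. Passing from growth to zeros by Jensen's formula is classical for exponential sums, see \cite{ti}.

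Section \ref{prel} contains the growth estimates and the argument principle. In section \ref{near} we count the zeros close to the poles. Section \ref{petrov} explains the relation to the Petrov trick. The main theorem is proved in section \ref{strip}, and networks in several variables are treated in section \ref{several}.

\section{Logistic sums in a complex domain}\label{prel}

The letter $C$ denotes positive absolute constants, which may change from line to line. Zeros are counted with multiplicity unless stated otherwise. An \emph{exponential sum} is a finite sum $\sum\gamma_\lambda e^{\lambda z}$ with complex coefficients and real frequencies $\lambda$.

\subsection{The numerator}

Put $S=\sum a_j$ and $L=\sum1/a_j$, so that $K=LS\ge k^2$. Let
$$
q(z)=\prod_{j=1}^k\bigl(1+e^{a_j(z-\zeta_j)}\bigr),\qquad g=qf .
$$
The numerator $g$ is a nonzero exponential sum with frequencies in $[0,S]$. Every zero of $f$ is a zero of $g$ of at least the same multiplicity.

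A homothety of the $z$-plane does not change $K$. In this section and the next we assume that $L=1/(4\pi)$, that is,
\begin{equation}\label{norm}
\sum_{j=1}^k\frac{2\pi}{a_j}=\frac12 .
\end{equation}
Then $a_j\ge4\pi$ and $S=4\pi K\ge k^2$.

The poles of $f$ lie on the vertical lines $\Re z=b_j$, where $b_j=\Re\zeta_j$. Define
$$
q_0(x)=\prod_j\max\bigl(1,e^{a_j(x-b_j)}\bigr),\qquad
\omega(x)=-\sum_j\log\bigl(1-e^{-|x-b_j|}\bigr).
$$
Since $a_j\ge1$, the triangle inequality gives
\begin{equation}\label{q}
e^{-\omega(x)}q_0(x)\le|q(x+iy)|\le2^kq_0(x).
\end{equation}
If $|x-b_j|\ge1$ for all $j$, then $\omega(x)\le k$. Moreover $\int_\R\omega=k\pi^2/3$. Hence for every $n\in\Z$ we can choose
$$
x_n\in[n,n+\tfrac12]\quad\mbox{with}\quad\omega(x_n)\le7k .
$$
We set $h_n=\log\max_{|y|\le1}|g(x_n+iy)|$, and denote by $z_n$ a point $x_n+iy$, $|y|\le1$, where the maximum is attained.

\subsection{Variation and growth along vertical lines}

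On a vertical line free of poles, $f$ is a sum of $k$ periodic functions with periods $2\pi/a_j$. The constant $c_0$ is included in the first of them.

\begin{lemma}\label{vertical}
Let $\varphi:\R\to\C$ be a sum of $k$ continuous periodic functions whose periods $T_j$ satisfy $\sum T_j\le1/2$. Then
$$
|\varphi(y)|\le(4e)^k(1+|y|)^k\max_{[-1,1]}|\varphi|,\qquad y\in\R .
$$
\end{lemma}
{\bf Proof.}
By symmetry we may take $y\ge0$. Let $\tau_j$ be the least multiple of $T_j$ which is at least $1/(2k)$. Then $\sum\tau_j\le1$. The operators
$$
\Var_j\varphi(y)=\varphi(y)-\varphi(y-\tau_j)
$$
commute, and $\Var_j$ annihilates the $j$-th summand. Therefore their product annihilates $\varphi$.

Let $\varphi_+$ be equal to $\varphi$ on $[0,\infty)$ and to zero elsewhere, and put $\psi=\Var_1\cdots\Var_k\varphi_+$. The function $\psi$ vanishes outside $[0,1)$, and $|\psi|\le2^k\max_{[0,1]}|\varphi|$. Inverting the operators one at a time by telescoping sums, we get
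$$
\varphi(y)=\sum_{m\in\Z_{\ge0}^k}\psi(y-m\cdot\tau),\qquad y\ge0 .
$$
Only the $m$ with $m\cdot\tau\le y$ contribute. The corresponding cubes $m+[0,1)^k$ are disjoint and lie in the simplex $\{t\in\R^k_{\ge0}:t\cdot\tau\le y+1\}$. Their number is thus at most
$$
\frac{(y+1)^k}{k!\,\tau_1\cdots\tau_k}\le\frac{(2k)^k}{k!}(y+1)^k\le(2e)^k(y+1)^k. \qquad\Box
$$

Applying the Lemma to $f(x_n+iy)$ and using (\ref{q}), we obtain
\begin{equation}\label{line}
|g(x_n+iy)|\le e^{h_n+Ck}(1+|y|)^k,\qquad y\in\R .
\end{equation}
Thus $g$ grows vertically like a polynomial of degree $k$, although it may have $2^k$ terms.

\subsection{Growth along the real axis}

The following Lemma is the main technical tool. It attaches to each $n$ a local frequency $s_n$ of $g$, which increases with $n$.

\begin{lemma}\label{growth}
There is a nondecreasing sequence $(s_n)_{n\in\Z}$, with $\sup s_n-\inf s_n\le CS$, having the following property. Put
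$$
\delta_n=k+s_{n+25}-s_{n-25},\qquad G_n(z)=g(z)\,e^{-h_n-s_n(z-x_n)} .
$$
Then $|G_n(z_n)|=1$, and
\begin{equation}\label{upper}
|G_n(x+iy)|\le e^{C\delta_n}(1+|y|)^k\quad\mbox{for }|x-x_n|\le22,\ y\in\R .
\end{equation}
\end{lemma}
{\bf Proof.}
For $l<m$, let $\ell_{l,m}$ be the affine function taking the values $h_l,h_m$ at $x_l,x_m$, and let $\sigma_{l,m}$ be its slope. The function
$$
g(z)\,e^{-\ell_{l,m}(z)}(z-x_l+1)^{-k}
$$
is holomorphic and bounded in the strip $x_l\le\Re z\le x_m$. On both border lines $|z-x_l+1|\ge(1+|y|)/\sqrt2$, so by (\ref{line}) its modulus there is at most $e^{Ck}$. By the Phragm\'en--Lindel\"of principle the same bound holds inside. The argument also works with $x_m+1-z$ in place of $z-x_l+1$. Consequently, for $x_l\le x\le x_m$ and $d=\min(x-x_l,x_m-x)$,
\begin{equation}\label{three}
\log|g(x+iy)|\le\ell_{l,m}(x)+k\log(1+|y|+d)+Ck .
\end{equation}

Let $l<n<m$ and apply (\ref{three}) at $z_n$. Here $d\ge1/2$, and
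$$
h_n-\ell_{l,m}(x_n)=(\sigma_{l,n}-\sigma_{n,m})\frac{(x_n-x_l)(x_m-x_n)}{x_m-x_l},
$$
where the last fraction is at least $d/2$. As $(C+\log(2+d))/d$ is bounded for $d\ge1/2$, it follows that
\begin{equation}\label{chord}
\sigma_{l,n}\le\sigma_{n,m}+Ck .
\end{equation}

Write $\sigma_n=\sigma_{n,n+1}$. At most two applications of (\ref{chord}) give $\sigma_l\le\sigma_n+Ck$ for all $l<n$. As $m\to+\infty$, the slope $\sigma_{n+1,m}$ tends to the largest frequency of $g$. As $l\to-\infty$, the slope $\sigma_{l,n}$ tends to the smallest one. Hence (\ref{chord}) also gives $-Ck\le\sigma_n\le S+Ck$. The sequence
$$
s_n=\sup_{l\le n}\sigma_l
$$
is therefore nondecreasing, its oscillation is at most $S+Ck\le CS$, and $|s_n-\sigma_n|\le Ck$.

Finally, let $|x-x_n|\le22$. Then $x\in[x_m,x_{m+1}]$ for some $m$ with $|m-n|\le23$. We have $|\sigma_i-s_n|\le C\delta_n$ whenever $|i-n|\le25$, and so
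$$
|\ell_{m,m+1}(x)-h_n-s_n(x-x_n)|\le C\delta_n .
$$
Inequality (\ref{three}) on $[x_m,x_{m+1}]$ now yields (\ref{upper}). $\Box$

\subsection{The argument principle}

\begin{proposition}\label{arg}
Let $\varphi$ be meromorphic near a closed horizontal strip of height $T$, with no zeros or poles on its border. Suppose that $\varphi(z)e^{-\nu_\pm z}$ tends uniformly to a nonzero limit as $\Re z\to\pm\infty$, where $\nu_\pm\in\R$. Suppose also that on each border line one of the functions $\Re\varphi$, $\Im\varphi$ has at most $m$ zeros. Then the numbers $Z$ and $P$ of the zeros and poles of $\varphi$ in the strip satisfy
$$
\Bigl|Z-P-\frac{T(\nu_+-\nu_-)}{2\pi}\Bigr|\le m+1 .
$$
\end{proposition}
{\bf Proof.}
Follow the argument of $\varphi$ around a long rectangle. The vertical sides contribute $T(\nu_+-\nu_-)+o(1)$. On an interval where $\Im\varphi$ (or $\Re\varphi$) does not vanish, the argument changes by at most $\pi$. Each horizontal side therefore contributes at most $(m+1)\pi$ in absolute value. $\Box$

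The following consequence is due to P\'olya \cite[III.206]{ps}.

\begin{corollary}\label{polya}
A nonzero exponential sum with at most $m$ frequencies, all contained in an interval of length $\Delta$, has at most $T\Delta/(2\pi)+m$ zeros in a closed horizontal strip of height $T$.
\end{corollary}
Indeed, on a horizontal line its real and imaginary parts are real exponential sums, not both zero. By Descartes' rule one of them has at most $m-1$ zeros. We apply Proposition \ref{arg} to slightly wider strips.

We also need the minimum modulus theorem \cite[Chapter I, Theorem 11]{le}. Let $G$ be holomorphic for $|z|\le2er$, with $|G(0)|=1$ and $|G|\le M$, and let $0<\eta<1$. Then
\begin{equation}\label{cartan}
\log|G(z)|\ge-\Bigl(2+\log\frac{3e}{2\eta}\Bigr)\log M
\end{equation}
for $|z|\le r$, outside a family of discs whose radii have sum at most $4\eta r$.

\section{Zeros near the poles}\label{near}

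Cover the strip $|\Im z|\le1$ by the rectangles
$$
Q_n=\{n\le\Re z\le n+1,\ |\Im z|\le1\},\qquad n\in\Z .
$$
Each $Q_n$ is contained in the disc $|z-z_n|<3$.

\begin{lemma}\label{local}
The function $f$ has at most $C\delta_n$ zeros in $Q_n$. Moreover, there is a circle $\Gamma_n$ with center $z_n$ and radius in $[3,4]$ on which $|G_n|\ge e^{-C\delta_n}$.
\end{lemma}
{\bf Proof.}
By Lemma \ref{growth}, $|G_n(z_n)|=1$ and $|G_n|\le e^{C\delta_n}$ for $|z-z_n|\le22$. Jensen's formula bounds by $C\delta_n$ the number of the zeros of $G_n$, hence of $f$, in $|z-z_n|\le3$.

For the second claim use (\ref{cartan}) with $r=4$ and $\eta=1/40$. The diameters of the exceptional discs have sum less than one, so some circle with radius in $[3,4]$ avoids them. $\Box$

Call an index $n$ \emph{near} if $|n-b_j|\le30$ for some $j$, and \emph{far} otherwise.

\begin{proposition}\label{nearprop}
The rectangles $Q_n$ with near indices contain altogether at most $CS$ zeros of $f$.
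\end{proposition}
{\bf Proof.}
There are at most $61k$ near indices, and each increment $s_{i+1}-s_i$ enters at most $50$ of the numbers $\delta_n$. The sum of the $\delta_n$ over the near indices is thus at most $61k^2+CS\le CS$. We conclude by Lemma \ref{local}. $\Box$

This argument does not cover the far indices. There are infinitely many of them, and Lemma \ref{local} allows each to contribute $Ck$ zeros.

\section{The Petrov trick}\label{petrov}

This section is explanatory and is not used in the proofs.

Suppose that the $c_j,\zeta_j$ are real. The lines $\Im z=\pm\pi/a_1$ belong to the zero locus of the imaginary part of the first summand of $f$. They play the role of the curves which bound the domain in \cite{ga}. The argument principle in the strip between them reduces the count of the zeros of $f$ to that of
$$
2i\Im f(x+i\pi/a_1)=f(x+i\pi/a_1)-f(x-i\pi/a_1),
$$
and the first summand is absent from this variation. However, every other summand has been replaced by a difference of two translates. If the step is repeated $k$ times, the number of poles to be encircled becomes exponential.

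The two parts of the trick behave better when they are separated. Each variation at most doubles the size of a function, so that $k$ of them cost only $O(k)$ in the logarithm. This is the content of Lemma \ref{vertical}. The argument principle, in turn, is inexpensive when there are no poles. For an exponential sum whose frequencies belong to $\bigcup a_j\Z$ and to an interval of length $\Delta$, the $j$-th step costs $\Delta/a_j+O(1)$, and the total is $\Delta L+O(k)$. We now show that, far from its poles, $f$ can be replaced by such a sum.

\section{Zeros in a horizontal strip}\label{strip}

We can now state and prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for every nonzero function $f$ of the form (\ref{f}), with $K$ given by (\ref{K}).
\begin{itemize}
\item[(i)] The function $f$ has at most $CK$ zeros in the strip $|\Im z|\le4\pi L$. In particular it has at most $CK$ real zeros.
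\item[(ii)] Let $\Delta\le S$ be the difference between the extreme frequencies of the numerator $g$. The number $N$ of the zeros of $g$ in any closed horizontal strip of height $T$ satisfies
$$
\Bigl|N-\frac{T\Delta}{2\pi}\Bigr|\le CK .
$$
\end{itemize}
\end{theorem}

{\bf Proof of (i).}
We may assume (\ref{norm}). We have to bound by $CS$ the number of the zeros in $|\Im z|\le1$, and by Proposition \ref{nearprop} only the far rectangles remain.

The lines $\Re z=b_j$ cut the plane into at most $k+1$ open vertical strips or half-planes. Fix one of them, $\Pi$, such that the set $I$ of the far indices lying in $\Pi$ is not empty. Put
$$
s^-=\inf_{n\in I}s_{n-25},\qquad s^+=\sup_{n\in I}s_{n+25},\qquad\delta=k+s^+-s^- .
$$
Far indices in different domains $\Pi$ differ by more than $60$. The corresponding intervals $(s^-,s^+)$ are therefore disjoint, and the sum of the numbers $\delta$ over all $\Pi$ is at most $k(k+1)+CS\le CS$. It is thus enough to prove that $f$ has at most $C\delta$ zeros in $\bigcup_{n\in I}Q_n$.

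\emph{The size of $f$.} Let $S'$ be the sum of the slopes $a_j$ for which $b_j$ lies to the left of $\Pi$. In $\Pi$, the function $q_0(x)$ is a constant multiple of $e^{S'x}$. For $n\in I$ define
$$
\mu_n=s_n-S',\qquad u_n(z)=q_0(x_n)^{-1}e^{h_n+\mu_n(z-x_n)} .
$$
Then $|f/u_n|=|G_n|\,q_0(x)/|q|$ at $z=x+iy\in\Pi$. When $|x-x_n|\le22$, the point $x$ is at distance more than one from every $b_j$, so $q_0/|q|$ lies between $e^{-k}$ and $e^k$ by (\ref{q}). Since $k\le\delta_n\le\delta$, Lemmas \ref{growth} and \ref{local} provide an absolute constant $C_1$ such that
\begin{align}
|f/u_n|&\le e^{C_1\delta}(1+|y|)^k&&\mbox{for }|x-x_n|\le22,\label{fup}\\
|f/u_n|&\ge e^{-C_1\delta}&&\mbox{on }\Gamma_n .\label{flow}
\end{align}

\emph{The truncation.} Expanding each summand in a geometric series, we write
$$
f(z)=\sum_\lambda\gamma_\lambda e^{\lambda z},\qquad z\in\Pi,\quad\lambda\in\bigcup_j a_j\Z .
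$$
The series converges absolutely and uniformly on each vertical line in $\Pi$. We truncate it by a smoothed Perron formula. Let
$$
\kappa(w)=\frac1w\Bigl(\frac{\sinh w}{w}\Bigr)^{k+1},\qquad
\chi(t)=\frac1{2\pi i}\int_{\Re w=1}e^{tw}\kappa(w)\,dw .
$$
The only pole of $\kappa$ is at the origin, with residue one, so the same integral along $\Re w=-1$ equals $\chi(t)-1$. Moving the line of integration to the right or to the left, we find that $\chi(t)=0$ for $t\le-k-1$ and $\chi(t)=1$ for $t\ge k+1$.

Let $A\ge1$ be an absolute constant to be chosen below. Put
$$
\Lambda_-=s^--S'-A\delta,\qquad\Lambda_+=s^+-S'+A\delta,
$$
$$
p(z)=\sum_\lambda\bigl(\chi(\lambda-\Lambda_-)-\chi(\lambda-\Lambda_+)\bigr)\gamma_\lambda e^{\lambda z}.
$$
This is a finite sum. Its frequencies lie in $[\Lambda_--k-1,\Lambda_++k+1]$, an interval of length at most $(2A+4)\delta$. As they also belong to $\bigcup a_j\Z$, their number is at most $k+(2A+4)\delta L$. If $p\not\equiv0$, Corollary \ref{polya} shows that
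\begin{equation}\label{pcount}
\#\{z:\ p(z)=0,\ |\Im z|\le5\}\le CA\delta .
\end{equation}

\emph{The comparison.} Let $z\in\Gamma_n$, $n\in I$. Termwise integration gives $f-p=P_+-P_-$, where
$$
P_\pm(z)=\frac1{2\pi i}\int_{\Re w=\pm1}f(z+w)\,e^{-\Lambda_\pm w}\kappa(w)\,dw .
$$
Since $u_n(z+w)=u_n(z)e^{\mu_nw}$, we have
$$
\frac{P_\pm(z)}{u_n(z)}=\frac1{2\pi i}\int_{\Re w=\pm1}\frac{f(z+w)}{u_n(z+w)}\,e^{(\mu_n-\Lambda_\pm)w}\kappa(w)\,dw .
$$
For $w=\pm1+it$, the three factors of the integrand are bounded as follows.
\begin{itemize}
\item The first is at most $e^{C_1\delta}6^k(1+|t|)^k$, by (\ref{fup}) and $|\Im z|\le5$.
\item The second is at most $e^{-A\delta}$, because $s^-\le s_n\le s^+$.
\item The third is at most $e^{Ck}(1+|t|)^{-k-2}$, because $|\sinh w|\le\cosh1$.
\end{itemize}
Hence
$$
|f-p|\le e^{(C_1+C_2-A)\delta}|u_n|\quad\mbox{on }\Gamma_n,
$$
where $C_2$ is absolute and independent of $A$. Take $A=2C_1+C_2+1$. By (\ref{flow}), $|f-p|<|f|$ on $\Gamma_n$ for every $n\in I$. In particular $p\not\equiv0$, and by Rouch\'e's theorem $f$ and $p$ have the same number of zeros inside each $\Gamma_n$.

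The disc bounded by $\Gamma_n$ contains $Q_n$ and lies in $|\Im z|\le5$. No point belongs to more than nine of these discs. By (\ref{pcount}), $f$ has at most $C\delta$ zeros in $\bigcup_{n\in I}Q_n$, which proves (i).

{\bf Proof of (ii).}
The zeros of $g$ and $q$ lie in a vertical strip, so their imaginary parts form a discrete set. Widening the given strip by an arbitrarily small amount, we may assume that $gq$ does not vanish on its border.

On a border line $\Im z=y$, the functions $\Re f(x+iy)$ and $\Im f(x+iy)$ have the form (\ref{f}) in the variable $x$, with every slope repeated twice. Their constant (\ref{K}) is $4K$, and they are not both zero. By (i), one of them has at most $CK$ real zeros.

We apply Proposition \ref{arg} to $f=g/q$, for which $\nu_+-\nu_-=\Delta-S$. The difference $Z-P$ equals $N$ minus the number of the zeros of $q$ in the strip. The latter differs from $TS/(2\pi)$ by at most $k$, and (ii) follows. $\Box$

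\begin{remark}
{\rm For every choice of the slopes, the bound for the strip in (i) is optimal up to the constant. Take distinct $b_j$, $c_0=1$, and small nonzero $c_1,\dots,c_k$. The open strip contains at least $\sum(4a_jL-1)\ge3K$ poles, and by Rouch\'e's theorem there is a zero close to each of them.}
\end{remark}

\section{Networks in several variables}\label{several}

Consider a real network
$$
F(x)=c_0+\sum_{j=1}^k\frac{c_j}{1+e^{\langle w_j,x\rangle+\theta_j}},\qquad x\in\R^n,\quad w_j\in\R^n\setminus\{0\},
$$
with $F\not\equiv0$, and its decision boundary $V=\{F=0\}$. Put
$$
W=\max|w_j|,\qquad R=W/\min|w_j| .
$$
If the weights have a common denominator and numerators at most $M$ in absolute value, as in \cite{ll}, then $R\le M\sqrt n$.

\begin{theorem}\label{tube}
For every ball $B\subset\R^n$ of radius $r$ and every $\varepsilon>0$,
$$
\frac{\vol\{x\in B:\dist(x,V)<\varepsilon\}}{\vol B}\le C\,n^{3/2}k\,(k^2R+nW\varepsilon)\,\frac{\varepsilon}{r}.
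$$
\end{theorem}
{\bf Proof.}
Let $G=F\prod_j(1+e^{\langle w_j,x\rangle+\theta_j})$. This function is entire on $\C^n$ and its real zero set is $V$. Put $\rho=32n\varepsilon$. For $x\in\R^n$ and a unit vector $v\in\R^n$, call the pair $(x,v)$ \emph{bad} if $G(x+tv)=0$ for some complex $t$ with $|t|<\rho$.

We claim that \emph{if $\dist(x,V)<\varepsilon$, then $(x,v)$ is bad for at least half of the directions $v$}. This is a standard argument of Hartogs type. Suppose that more than half of the directions are not bad. Then $G(x)\ne0$, and near $u=0$ we can write
$$
\log\bigl(G(x+u)/G(x)\bigr)=\sum_{m\ge1}H_m(u),
$$
where $H_m$ is a real homogeneous polynomial of degree $m$. On at least half of the unit ball, the series $\sum H_m(u)t^m$ converges for $|t|<\rho$. Hence there are a number $M$ and a set $E$, filling at least a quarter of the unit ball, such that $|H_m|\le M(2/\rho)^m$ on $E$ for all $m$.

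The Brudnyi--Ganzburg inequality \cite{bg} states that
$$
\sup_D|H|\le(4n\vol D/\vol E)^{\deg H}\sup_E|H|
$$
for a real polynomial $H$, a convex body $D\subset\R^n$ and a measurable set $E\subset D$. It gives $|H_m(v)|\le M\varepsilon^{-m}$ for every unit vector $v$. Therefore
$$
G(x+tv)=G(x)\exp\sum_m H_m(v)t^m\ne0\quad\mbox{for }|t|<\varepsilon .
$$
Thus $\dist(x,V)\ge\varepsilon$, and the claim is proved.

Now fix $v$ such that all the numbers $a_j=|\langle w_j,v\rangle|$ are nonzero, and let $K(v)$ be the corresponding sum (\ref{K}). On almost every line parallel to $v$, the restriction of $F$ is a nonzero function of the form (\ref{f}). Up to a nonvanishing factor, the restriction of $G$ is its numerator. By Theorem \ref{main}(ii) and Corollary \ref{polya}, it has at most
$$
N(v)=\rho kW+C\min\bigl(K(v),2^k\bigr)
$$
zeros with $|\Im t|\le\rho$. So the points $x$ of this line for which $(x,v)$ is bad form a set of length at most $2\rho N(v)$.

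The projection of $B$ along $v$ has $(n-1)$-dimensional volume at most $\sqrt n\,\vol B/r$. By the claim and Fubini's theorem, the ratio to be estimated is at most
\begin{equation}\label{fub}
\frac{4\rho\sqrt n}{r}\,\mathbb E\,N(v),
\end{equation}
where $v$ is uniformly distributed on the sphere.

Decomposing $w_i$ along $w_j$ and its orthogonal complement, we get $a_i/a_j\le R(1+|\xi|)$, where $\xi$ is either zero or a standard Cauchy variable. Since $\mathbb P(|\xi|>t)\le1/t$, we have $\mathbb E\min(|\xi|,2^k)\le1+k$. Summing over $i$ and $j$ gives
$$
\mathbb E\min\bigl(K(v),2^k\bigr)\le k^2R(k+2).
$$
Substitution in (\ref{fub}) completes the proof. $\Box$

\section{Concluding remarks}

Theorem \ref{main} extends to sums $\sum R_j(e^{a_jz})$, where $R_j$ is a rational function of degree $d_j\ge1$ without poles on $(0,\infty)$. After a small perturbation of its coefficients, $R_j(e^{a_jz})$ is a constant plus $d_j$ logistic terms of slope $a_j$. By Hurwitz's theorem and part (i), a nonzero sum of this kind has at most $C(\sum d_ja_j)(\sum d_j/a_j)$ real zeros. In particular, the density of a mixture of $k$ logistic distributions has $O(K)$ critical points.

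We also obtain a case of the real $\tau$-conjecture. Let
$$
P(x)=\prod_{j\le m}(1+\lambda_jx^{a_j}),\qquad Q(x)=cx^{b}\prod_{m<j\le k}(1+\lambda_jx^{a_j}),
$$
where $b,c,\lambda_j$ are real, $c\lambda_j\ne0$, and $P\not\equiv Q$. Then \emph{$P-Q$ has at most $CK$ distinct positive roots}. Indeed, the binomials vanish at no more than $k$ positive points. Away from these points, the derivative of $\log|P/Q|$ with respect to $z=\log x$ has the form (\ref{f}). If it vanishes identically, then $P/Q$ is a constant different from one. Otherwise Rolle's theorem gives at most $CK+2k+1$ roots in all. For exponents of comparable size, however large, the bound is $O(k^2)$. Part (ii) of Theorem \ref{main} is in the spirit of Hrube\v s's reformulation of the conjecture in terms of the angular distribution of complex roots \cite{hr}.

The oscillation argument of Telgarsky \cite{te} now gives a depth separation for logistic networks. Let $\sigma(t)=1/(1+e^{-t})$ and
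$$
u(x)=\sigma\bigl(A(x-\tfrac14)\bigr)-\sigma\bigl(A(x-\tfrac34)\bigr).
$$
For large $A$, the image under $u$ of each half of $[\frac18,\frac78]$ covers this interval. The $\ell$-th iterate of $u$, a network with $\ell$ layers of two neurons, therefore crosses the level $\frac12$ at least $2^\ell$ times. A network with one hidden layer which reproduces these signs must satisfy $k^2\max a_j/\min a_j\ge2^\ell/C$, whatever its biases and output weights.

Finally, our proof needs a vertical segment long enough to contain a period of every summand, and this is where the ratio of the slopes enters. For slopes such as $a_j=3^j$ it does not improve on $2^k-1$. We do not know whether the number of real zeros is bounded by a polynomial in $k$ alone.

\end{document}
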